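\documentclass[onecolumn,amsmath,amssymb,eqsecnum]{revtex4}

\begin{document}

\title{A Cardy-Verlinde Formula for Charged Rotating AdS Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Cao and Pang found in hep-th/0505133 that the CFTs dual to Kerr-AdS black holes obey the first law and the Cardy-Verlinde formula in a frame rotating at infinity. Gibbons, Perry and Pope then concluded in hep-th/0506233 that no version of the formula appears to cover the known charged rotating black holes. In this paper we give such a version. It is a sum of two Cardy-Verlinde terms, $S=\pi l\,(\sqrt{W_L^2-F^2}+\sqrt{W_R^2-F^2})$, where $F$ is the Gibbs potential and $W_{L,R}$ are algebraic functions of the conserved charges that do not contain Newton's constant. We prove it for the general six-parameter black holes of gauged supergravity in five and seven dimensions, for the pairwise-equal-charge solution in four dimensions, for Chow's solution in six dimensions, and for the single-charge black holes with all rotations in any dimension. In four to seven dimensions one polynomial identity determines $W_{L,R}$ and also gives the equation for the entropy in terms of the charges. We further derive the rotating-frame first law in every dimension and for arbitrary matter content.
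\end{abstract}
\maketitle

%%========================section 1 ============================
\section{Introduction}

Through the AdS/CFT correspondence, black holes in anti-de Sitter (AdS) space provide equations of state for strongly coupled conformal field theories (CFTs)~\cite{AdS}. Verlinde~\cite{Ver} noticed that for the Schwarzschild-AdS black hole in $n$ dimensions the equation of state resembles Cardy's formula,
\begin{equation}
\label{CV}
S=\frac{2\pi R}{n-2}\sqrt{E_c(2E-E_c)},
\end{equation}
where $R$ is the radius of the boundary sphere and $E_c$ is the Casimir energy. Rotation was included in~\cite{KPS}. Cai, Cao and Pang~\cite{CCP} established (\ref{CV}) for Kerr-AdS black holes with all rotation parameters. They used the energy of Hawking {\it et al.}~\cite{haw}, which refers to a frame rotating at infinity, in place of that of Gibbons {\it et al.}~\cite{gib}. They also found a first law with a pressure term in that frame, and checked it for $4\le n\le 11$.

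In response, Gibbons, Perry and Pope~\cite{GPP} showed that the non-rotating frame has a boundary first law too. (For recent discussions of the choice of frame see~\cite{frames}.) They then examined many charged black holes and concluded that there appears to be no modification of (\ref{CV}) covering all of them. Modifications are known for static charged holes~\cite{Cai,KPSZ} and for Kerr-Newman-AdS~\cite{Jing}, each with subtractions adapted to the solution at hand. What survived in all the examples of~\cite{GPP} was an inequality, the AdS-Bekenstein bound $E\ge (n-2)S/2\pi l$, with $l$ the AdS radius. Much more general charged rotating solutions have since been constructed~\cite{Chow,WuKK,Wu,BDHM}, and we know of no Cardy-Verlinde formula for them.

In this paper we show that a single exact formula does exist. In terms of the Gibbs potential $F$, which is the same in every frame, it reads
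\begin{equation}
\label{main}
S=\pi l\left(\sqrt{W_L^2-F^2}+\sqrt{W_R^2-F^2}\right).
\end{equation}
As stressed in~\cite{GPP}, such a formula is empty if its ingredients may be adjusted at will. Here $W_L$ and $W_R$ are algebraic functions of the energy, angular momenta and electric charges alone, and they involve neither horizon data nor Newton's constant. For Kerr-AdS black holes $W_L=W_R$, and (\ref{main}) becomes the formula of~\cite{CCP}. For generic charges and rotations $W_L\ne W_R$, and we show that a one-term formula is then impossible. The two-term form recalls the left and right moving entropies of asymptotically flat black holes~\cite{CL}, from which we borrow the labels.

The plan of the paper is the following. Sec.~II collects the published thermodynamic quantities that we take as input. In Sec.~III we derive the rotating-frame first law for an arbitrary system. We prove (\ref{main}) in Sec.~IV, and in Sec.~V we express $W_{L,R}$ through the conserved charges. Sec.~VI contains our conclusions.

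%%========================section 2=============================
\section{Conserved charges of charged rotating AdS black holes}

We set $l=1$ and write $n=2N+1+\epsilon$ with $\epsilon=0$ or $1$. The energy $E$ is measured in the non-rotating frame. The angular momenta $J_i$ and the electric charges $Q_I$ are denoted collectively by $Z_A$. Each carries a weight $\nu_A$, which equals $1$ for the $J_i$ and is given below for the $Q_I$. The first law and the Gibbs potential are
\begin{equation}
\label{law}
dE=TdS+\sum_A\nu_A\Omega_A\,dZ_A,\qquad F=E-TS-\sum_A\nu_A\Omega_AZ_A .
\end{equation}
The solutions depend on a mass parameter $M=2m$, on $N$ rotation parameters $a_i$, and on charge parameters $\delta_I$. With $r$ the horizon radius we put
\begin{gather}
p=n-2,\qquad \sigma=\frac{S}{2\pi},\qquad \tau=\sigma^2,\qquad {\cal C}=\frac{\omega_{n-2}}{8\pi G},\qquad x=r^2,\qquad \Pi=\prod_{i}(x+a_i^2),\nonumber\\
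\Xi_i=1-a_i^2,\qquad \Xi=\prod_i\Xi_i,\qquad A=\sum_ia_i^2,\qquad s_I=\sinh\delta_I,\qquad c_I=\cosh\delta_I,\qquad u_I=s_I^2 .
\end{gather}
Here $\omega_{n-2}$ is the volume of the unit sphere. The elementary symmetric functions of the $u_I$ are called $e_1,e_2,e_3$.

At fixed $a_i$ and $\delta_I$, both $E$ and the $Z_A$ are proportional to $M$. A variation of $M$ in (\ref{law}) therefore gives $F=T(M\,dS/dM-S)$. It is convenient to measure $E$, $Z_A$, $\sigma$, $F$ and ${\cal C}$ in the unit ${\cal C}M/\Xi$. Our final formulas are homogeneous in these quantities, so they hold in any unit. In this unit $E$ and $Z_A$ do not depend on $M$, and
\begin{equation}
\label{F}
\sigma=\frac{{\cal A}}{M},\qquad {\cal C}=\frac{\Xi}{M},\qquad F=2\pi TM\frac{d\sigma}{dM},
\end{equation}
where $\omega_{n-2}{\cal A}/\Xi$ is the horizon area. The derivative is taken along the horizon curve $\Delta(r,M)=0$ at fixed $a_i,\delta_I$. We consider the following solutions, each of which is known to satisfy (\ref{law}).

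i) For any $n\ge4$, the single-charge black holes of Wu~\cite{WuKK} have $\nu_1=(n-3)/2$ and
\begin{gather}
M=\frac{r^{\epsilon-2}(1+x)\Pi}{1-u_1x},\qquad \sigma=\frac{c_1r\sqrt{1-u_1x}}{1+x},\qquad 2\pi T=\frac{r(1+x)\sqrt{1-u_1x}}{c_1}\,\frac{d\ln M}{dx},\nonumber\\
E=\frac12+c_1^2\Big(\sum_i\frac1{\Xi_i}+\frac\epsilon2-1\Big),\qquad J_i=\frac{a_ic_1\sqrt{1+a_i^2u_1}}{\Xi_i},\qquad Q_1=s_1c_1 .
\label{KK}
\end{gather}
For $\delta_1=0$ they are the general Kerr-AdS black holes.

ii) The pairwise-equal-charge solution in $n=4$~\cite{CCLP}, which includes Kerr-Newman-AdS, and Chow's solution in $n=6$~\cite{Chow} have $T=\partial_r\Delta/4\pi{\cal A}$ and
\begin{gather}
\Delta=(1+x)\Pi+Mr\,[2u(1+x)-\lambda]+M^2\Delta_2,\qquad {\cal A}=\Pi+uMr,\qquad \lambda=1+2u_1-uA,\nonumber\\
E=\lambda\sum_i\frac1{\Xi_i}-u,\qquad J_i=a_i\Big(\frac{\lambda}{\Xi_i}-u\Big),\qquad Q_I=s_Ic_I .
\label{even}
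\end{gather}
For $n=4$ there are two charges of weight $1$, with $u=u_1-u_2$ and $\Delta_2=Q_2^2+u^2x$. Our $r$ is the radial coordinate of~\cite{CCLP} plus $Mu_2$. For $n=6$ there is one charge of weight $3$, with $u=u_1$ and $\Delta_2=u^2$.

iii) The general solutions in $n=5$~\cite{Wu} and $n=7$~\cite{BDHM} have $T=\partial_x\Delta/2\pi{\cal A}$. When the published expressions are collected in powers of $M$, they take the common form
\begin{gather}
\Delta=(1+x)\,[\Pi+M(e_1x+b)]-\lambda Mx+M^2\Delta_2,\qquad
x{\cal A}^2=\Pi\,[\Pi+M(e_1x+b)]+M^2{\cal A}_2,\nonumber\\
E=\lambda\sum_i\frac1{\Xi_i}+\frac{b-e_1-\lambda}{2}.
\label{odd}
\end{gather}

For $n=7$ there are two charges of weight $2$ (our $Q_I$ is half that of~\cite{BDHM}). Let
\begin{gather}
\rho=a_1a_2a_3,\qquad k=\tfrac12A+\rho,\qquad \Theta=(a_1+a_2a_3)(a_2+a_1a_3)(a_3+a_1a_2),\qquad d=c_1-c_2,\nonumber\\
\gamma_1=c_1-kd,\qquad \gamma_2=c_2+kd,\qquad \gamma=\gamma_1\gamma_2,\qquad \vartheta=c_1c_2-1+(1-k)d^2 .
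\end{gather}
Then
\begin{gather}
\lambda=1+(1-k)(e_1-kd^2),\qquad b=d^2\Theta-e_1\rho,\qquad \Delta_2=e_2,\qquad {\cal A}_2=e_2(x-\rho)^2,\nonumber\\
Q_I=s_I\gamma_I,\qquad J_1=\frac{a_1\gamma-\vartheta\,(a_2+a_1a_3)(a_3+a_1a_2)}{\Xi_1},
\label{seven}
\end{gather}
and $J_2$, $J_3$ follow by permutation.

For $n=5$ there are three charges of weight $1$. With $B=a_1^2a_2^2$ and $\eta=A-B=1-\Xi$,
\begin{gather}
\lambda=1+e_1+\eta e_2+\eta^2e_3,\qquad b=(\eta^2-4B)e_3-2Be_2,\nonumber\\
\Delta_2=e_2x+l_0+e_3M,\qquad {\cal A}_2=e_2x^2+(2H-l_1)x+Bl_0+e_3M(x+B),\nonumber\\
l_0=B(e_2^2-4e_1e_3)-2(A+B)e_3,\nonumber\\
l_1=Be_1e_2+e_3\left[A(1+A+B)+2B(1+A)e_1+B(A+B)e_2+2B^2e_3\right].
\label{five}
\end{gather}
Here $H=a_1a_2\prod_Is_Ic_I\sqrt{\phi_I}$ and $\phi_I=(1+a_1^2u_I)(1+a_2^2u_I)$. Each of the five charges has the form $Z_A=X_A-Y_A$ with $X_AY_A=H$, where, up to permutation,
\begin{equation}
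\label{XY}
X_{Q_1}=s_1c_1\sqrt{\phi_2\phi_3},\qquad X_{J_1}=\frac{a_1}{\Xi_1}\prod_Ic_I\sqrt{1+a_1^2u_I}.
\end{equation}

%%=======================section 3==============================
\section{Thermodynamics of the dual CFT in a rotating frame}

We first show that the first law found in~\cite{CCP} does not depend on the Kerr-AdS solution. In this section we use ordinary units and assume only (\ref{law}). Choose some of the charges $Z_A$, and assign to them velocities $v_A\in(-1,1)$ which may depend on the state. Sums and products run over the chosen charges. The energy in the moving frame is
\begin{equation}
E'=E-\sum_A\nu_Av_AZ_A\equiv pW .
\end{equation}
Extending the dictionary of~\cite{CCP}, we define
\begin{equation}
E_{CFT}=\frac{E'}{R},\quad T_{CFT}=\frac TR,\quad \Omega'_A=\frac{\Omega_A-v_A}{R},\quad V=\frac{\omega_{n-2}R^{p}}{\prod_A(1-v_A^2)^{\nu_A}},\quad P=\frac{E_{CFT}}{pV}.
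\end{equation}
If electric charges are among those chosen, $V$ is a thermodynamic variable rather than a geometric volume. Differentiating and using (\ref{law}), we obtain
\begin{equation}
\label{defect}
dE_{CFT}-T_{CFT}dS-\sum_A\nu_A\Omega'_AdZ_A+PdV=\frac1R\sum_A\nu_A\Big(\frac{2v_AW}{1-v_A^2}-Z_A\Big)dv_A .
\end{equation}
The first law thus holds for constant $v_A$, and $v_A=0$ is the case of~\cite{GPP}. It also holds if $Z_A=2v_AW/(1-v_A^2)$, and this condition is necessary when the $dv_A$ are linearly independent. For $W>0$ the condition is equivalent to
\begin{equation}
\label{W}
v_A=\frac{Z_A}{W+\sqrt{W^2+Z_A^2}},\qquad E=pW+\sum_A\nu_A\Big(\sqrt{W^2+Z_A^2}-W\Big).
\end{equation}

Suppose that $\sum_A\nu_A\le p$, which is always true if only angular momenta are chosen. The right-hand side of the second equation then increases strictly with $W$, from $\sum_A\nu_A|Z_A|$ to infinity. Hence every state with $E>\sum_A\nu_A|Z_A|$ has exactly one frame (\ref{W}), and the first law holds in it, whatever the dimension and the matter content. For Kerr-AdS black holes (\ref{KK}) gives $v_i=a_i$. This proves the first law of~\cite{CCP} for all $n$.

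The Casimir energy is $E_c=p\,(E_{CFT}+PV-T_{CFT}S-\sum_A\nu_A\Omega_A'Z_A)$. It follows that $RE_c=p(W+F)$ and $R(2E_{CFT}-E_c)=p(W-F)$. The Cardy-Verlinde formula (\ref{CV}) is therefore equivalent to
\begin{equation}
\label{pyth}
F^2+\sigma^2=W^2 .
\end{equation}
A Pythagorean form of (\ref{CV}) was already used in~\cite{GPP}. Note that the frame enters (\ref{pyth}) only through $W$.

%%=======================section 4==============================
\section{Cardy-Verlinde formula for charged rotating AdS black holes}

We now show that every black hole of Sec.~II satisfies
\begin{equation}
\label{curve}
F^2+\sigma^2+\frac{\beta}{\sigma^2}=\alpha ,
\end{equation}
where $\alpha$ and $\beta$ are independent of $M$ in the unit of Sec.~II. Define
\begin{equation}
W_L^2=\alpha+2\sqrt\beta,\qquad W_R^2=\alpha-2\sqrt\beta .
\end{equation}
Then (\ref{curve}) states that $W_{L,R}^2-F^2=(\sigma\pm\sqrt\beta/\sigma)^2$. This is (\ref{main}), with the two square roots taken to be $\sigma\pm\sqrt\beta/\sigma$. The second root is negative if $\sigma^4<\beta$, and the two are complex conjugates if $\beta<0$. Each term of (\ref{main}) is one half of an expression (\ref{CV}), with energy $pW_{L,R}/R$ and Casimir energy $p(W_{L,R}+F)/R$.

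For the solutions ii) and iii), Eq.~(\ref{F}) can be written with Jacobians as
\begin{equation}
\label{jac}
\sigma F=\frac12\frac{\partial(\Delta,\sigma)}{\partial(r,M)}\quad(n=4,6),\qquad\qquad \tau F=\frac12\frac{\partial(\Delta,\tau)}{\partial(x,M)}\quad(n=5,7).
\end{equation}
On the horizon these do not depend on how $\sigma$ is extended away from it. We may take the parameters to be generic, since the resulting $\alpha$ and $\beta$ are continuous in them.

\subsection{Arbitrary dimension}

In (\ref{KK}) put $t=c_1^2x/(1+x)$. Then $\sigma^2=t(1-t)$, and (\ref{F}) gives
\begin{equation}
F=\frac{(1+x)^2}{2c_1^2}\frac{d\sigma^2}{dx}=\frac12-t .
\end{equation}
So (\ref{curve}) holds with $\alpha=1/4$ and $\beta=0$. Moreover $\sqrt{1/4+J_i^2}=1/2+c_1^2a_i^2/\Xi_i$ and $\sqrt{1/4+Q_1^2}=1/2+u_1$. It follows that $W=1/2$ solves (\ref{W}) when all the charges are chosen. Both results of~\cite{CCP}, the first law and the one-term formula (\ref{CV}), therefore extend to these charged black holes in every dimension. In terms of non-rotating quantities only, the formula reads
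\begin{equation}
\label{sum}
E=\Big(p-\sum_A\nu_A\Big)\sqrt{F^2+\sigma^2}+\sum_A\nu_A\sqrt{F^2+\sigma^2+Z_A^2}.
\end{equation}

Two static families examined in~\cite{GPP} are not contained in Sec.~II, and they obey (\ref{sum}) too (compare~\cite{Cai,KPSZ}). The four-charge solution in $n=4$~\cite{static} has
\begin{equation}
{\cal A}^2=\prod_I(r+u_IM),\qquad \Delta=r^2-Mr+{\cal A}^2,\qquad E=1+\tfrac12e_1,\qquad Q_I=s_Ic_I,\qquad \nu_I=\tfrac12 ,
\end{equation}
and $T=\partial_r\Delta/4\pi{\cal A}$. With $t=r/M$ one finds $\sigma^2=t(1-t)$ and $\partial(\Delta,t)/\partial(r,M)=-2\sigma^2$ on the horizon. Thus $F=t-1/2$, and again $W=1/2$. The Reissner-Nordstr\"om-AdS solution~\cite{static} has one charge $Z$ of weight $p$. In ordinary units $\sigma={\cal C}r^p$, $E/p+F=\sigma/r$ and $E/p-F=r(\sigma^2+Z^2)/\sigma$. The product of the last two relations is (\ref{sum}).

\subsection{Four and six dimensions}

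From (\ref{even}) we have $\Pi/M=\sigma-ur$. Substituting this in $\Pi\Delta/M^2$, we find that the cubic and quartic terms in $r$ cancel:
\begin{equation}
\label{Keven}
\frac{\Pi\Delta}{M^2}=K(r,\sigma)\equiv(\sigma^2+Q_1^2)r^2-\lambda\sigma r+\sigma^2+\kappa .
\end{equation}
Here $\kappa=a_1^2Q_2^2$ for $n=4$ and $\kappa=u^2a_1^2a_2^2$ for $n=6$. Take the Jacobian of both sides with $\sigma(r,M)$ and use $\partial_M\sigma=-\Pi/M^2$. Then (\ref{jac}) becomes $2\sigma F=-\partial_rK$. At a root of a quadratic, the square of the derivative equals the discriminant, so
\begin{equation}
4\sigma^2F^2=\lambda^2\sigma^2-4(\sigma^2+Q_1^2)(\sigma^2+\kappa).
\end{equation}
This is (\ref{curve}) with $\alpha=\lambda^2/4-Q_1^2-\kappa$ and $\beta=\kappa Q_1^2$.

For Sec.~V we also need the zeros and poles of $M=\Pi/(\sigma-ur)$ on the complex curve $K=0$ at finite $\sigma$. On this curve we may also write
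\begin{equation}
\label{Malt}
M\Delta_2=\lambda r-(1+x)(\sigma+ur).
\end{equation}
Since $K(\pm ia_i,\sigma)=\Xi_i(\sigma\mp iua_i)(\sigma\mp iJ_i)$, the function $M$ has simple zeros at $r=\pm ia_i$, $\sigma=\pm iJ_i$. At the other root, $\sigma=ur$, it is finite and nonzero by (\ref{Malt}). At $\sigma=\pm iQ_1$ one root $r$ has a simple pole, so $M$ has a pole of order $2N-1$, which is the weight of $Q_1$. A pole at finite $r$ requires both $\sigma=ur$ and $\Delta_2=0$. This happens only for $n=4$, at $\sigma=\pm iQ_2$, and that pole is simple.

\subsection{Seven dimensions}

Let $j=1-2k$. The definitions of Sec.~II imply
\begin{gather}
e_1=2\vartheta-jd^2,\qquad e_2=\vartheta^2-\lambda d^2,\qquad \gamma=\lambda-j\vartheta,\qquad Q_I^2=\lambda u_I-je_2,\nonumber\\
\Xi=\Theta+j(1+\rho),\qquad \Pi=(1+x)\left[(x-\rho)^2-jx\right]+\Xi x .
\label{ids}
\end{gather}
With $z=\Pi/M$, the area formula in (\ref{odd}) is $x\tau=z^2+z(e_1x+b)+e_2(x-\rho)^2$. Using this and the last identity in (\ref{ids}), the equation $\Pi\Delta/M^2=0$ becomes linear in $z$:
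\begin{equation}
\label{z}
\lambda z=(1+x)(\tau-je_2)+e_2\Xi .
\end{equation}
We use (\ref{z}) to extend $\tau$ off the horizon, and we set
\begin{equation}
K(x,\tau)=\lambda^2\left[z^2+z(e_1x+b)+e_2(x-\rho)^2-x\tau\right]
\end{equation}
with $z$ taken from (\ref{z}). Then $(1+x)K=\lambda^2\Pi\Delta/M^2$ identically. Since $\partial_M\tau=-\lambda\Pi/[M^2(1+x)]$, Eq.~(\ref{jac}) gives $2\lambda\tau F=-\partial_xK$. By (\ref{ids}),
\begin{equation}
\label{K7}
K=(\tau+Q_1^2)(\tau+Q_2^2)(1+x)^2-(L\tau-2e_2\gamma\zeta)(1+x)+\lambda^2\tau+e_2\zeta^2,
\end{equation}
where $\zeta=\vartheta\Theta-\gamma(1+\rho)=\vartheta\Xi-\lambda(1+\rho)$ and $L=\lambda^2+\lambda d^2\Xi-2\vartheta\zeta$.

Thus $4\lambda^2\tau^2F^2$ equals the discriminant of (\ref{K7}), which is a cubic in $\tau$ with leading term $-4\lambda^2\tau^3$. The cubic has no constant term, because $Q_1^2Q_2^2=e_2\gamma^2$ makes
\begin{equation}
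\label{square}
K(x,0)=e_2\left[\gamma(x-\rho)+\vartheta\Theta\right]^2
\end{equation}
a perfect square. This proves (\ref{curve}). Using $Q_1^2+Q_2^2=2\vartheta\gamma+j\lambda d^2$, the other two coefficients give
\begin{equation}
\alpha=\tfrac14(\lambda+d^2\Xi)^2-\zeta\left[\vartheta+d^2(1+\rho)\right]-Q_1^2-Q_2^2,\qquad \beta=e_2\left[\gamma^2+\zeta(\gamma+d^2\Theta)\right].
\end{equation}

We again locate the zeros and poles of $M$. It has double poles at the two points $x=\infty$, where $M\simeq-x^2/u_I$ and $z\simeq-u_Ix$. There (\ref{z}) gives $\tau=-Q_I^2$. It has simple zeros at $x=-1$, where $\tau=\infty$, and at $x=-a_i^2$. At $x=-a_1^2$, the function $K$ is a quadratic in $\tau$ with leading coefficient $\Xi_1^2$. By (\ref{square}) and (\ref{seven}), the product of its roots is $e_2(a_1+a_2a_3)^2J_1^2$. One root has $z=0$ and $\tau=-e_2(a_1+a_2a_3)^2$. The other, which is the point $M=0$, therefore has $\tau=-J_1^2$.

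\subsection{Five dimensions}

Here $\Delta(x,M)=0$ is a plane cubic, and it is smooth for generic parameters. Indeed, for $\eta=B=0$ it is $\prod_I(x+u_IM)+x(x-M)=0$, whose only singularity is a node at the origin. A small $B$ removes the node, because $\Delta(0,0)=B$. Our strategy is to show that $(\tau F)^2$ is a cubic polynomial in $\tau$, and then to evaluate it at three points.

Subtracting $(x+B)\Delta$ from $x{\cal A}^2$ and dividing by $xM^2$, we find on the horizon
\begin{equation}
\label{conic}
\tau=2H-q_0-\frac{q_1x+q_2}{M}-\frac{\Xi\,\Pi}{M^2},
\end{equation}
where $q_0=l_0+l_1+Be_2$, $q_1=\Xi e_1-\lambda$ and $q_2=Bq_1+\Xi(b-Be_1)$. Hence $\tau$ is finite at the three points at infinity, $x/M\to-u_I$. It can have poles only at the three simple zeros of $M$, which lie at $x=-a_1^2$, $-a_2^2$ and $-1$.

At $x=-a_1^2$, $M=0$, the equation $\Delta/M=0$ shows that $z=\Pi/M$ is finite. It gives $z+e_1x+b=-\lambda a_1^2/\Xi_1$, or
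\begin{equation}
-\Xi_1z=a_1^2+a_1^4e_1+a_1^2\tilde\eta e_2+\tilde\eta^2e_3,\qquad \tilde\eta=a_1^2-a_2^2\Xi_1 .
\end{equation}
The area formula in (\ref{odd}) then yields
\begin{align}
2H-\tau&=-\frac{\lambda z}{\Xi_1}+a_1^2e_2+a_2^2l_0+l_1\nonumber\\
&=\frac{a_1^2}{\Xi_1^2}(1+e_1+e_2+e_3)(1+a_1^2e_1+a_1^4e_2+a_1^6e_3)+a_2^2\Xi_1^2e_3(1+a_2^2e_1+a_2^4e_2+a_2^6e_3).
\end{align}
Both lines are quadratic in $e_1,e_2,e_3$, and their ten coefficients agree once $\eta=a_1^2+a_2^2\Xi_1$ is inserted. The second line is $X_{J_1}^2+Y_{J_1}^2$, so $\tau=-J_1^2$ at this point. Likewise $\tau=-J_2^2$ at $x=-a_2^2$.

The only pole of $\tau$ is therefore the double pole $\tau\simeq-\Xi^2/M^2$ at $x=-1$. On a smooth cubic such a function is an affine function of the Weierstrass function $\wp$, and $dM/\partial_x\Delta$ is the holomorphic differential. By (\ref{jac}), $\tau F$ is then proportional to $\wp'$, so $(\tau F)^2$ is a cubic in $\tau$. Near the pole $\tau F\simeq-\Xi\tau/M$, so the leading term is $-\tau^3$.

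We now go to the point $x/M\to-u_1$. Put $\psi_I=u_I(1+u_I)$ and $\ell_I=1+\eta u_I$, so that $\phi_I=\ell_I+B\psi_I$. With $A=\eta+B$, Eq.~(\ref{five}) gives
\begin{gather}
q_0=-\Xi\eta e_3+B(\psi_1\psi_2\ell_3+\psi_1\psi_3\ell_2+\psi_2\psi_3\ell_1)+2B^2\psi_1\psi_2\psi_3,\nonumber\\
\Xi u_1^2-q_1u_1-\Xi\eta e_3=\psi_1\ell_2\ell_3 .
\label{q0}
\end{gather}
By (\ref{conic}), $2H-\tau=\psi_1\phi_2\phi_3+B\phi_1\psi_2\psi_3=X_{Q_1}^2+Y_{Q_1}^2$ at this point. Hence $\tau=-Q_1^2$ there, and $M$ has a simple pole.

To find $F$ at the same point, define
\begin{equation}
h=u_1u_2+u_1u_3-u_2u_3,\qquad k_1=1+2u_1+\eta h .
\end{equation}
At large $M$ we have $\partial_x\Delta\simeq(u_1^2-h)M^2$ and $x=-u_1M-D_1/(u_1^2-h)+O(1/M)$. Expanding (\ref{conic}) to order $1/M$ and using (\ref{jac}), we obtain $2\tau F=D_1D_2+(u_1^2-h)D_3$, where
\begin{align}
D_1&=(1+A)u_1^2-(e_1+b-\lambda)u_1+l_0=u_1(k_1-\Xi u_1)+B(u_1+h)^2,\nonumber\\
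D_2&=2\Xi u_1-q_1=(1+u_1)\ell_2\ell_3+\Xi(u_1+\eta u_2u_3),\nonumber\\
D_3&=q_2-\Xi Au_1=\Xi\eta u_1(\eta u_2u_3-1)-B\left[D_2+\Xi(1+2u_1)(u_2+u_3+2u_2u_3)\right].
\end{align}
The result is linear in $B$. Multiplying out with $\Xi=1-\eta$ gives
\begin{equation}
\label{yI}
2\tau F=k_1\left[\psi_1\ell_2\ell_3+B(\psi_1\psi_2\ell_3+\psi_1\psi_3\ell_2-\psi_2\psi_3\ell_1)\right]=k_1\left(X_{Q_1}^2-Y_{Q_1}^2\right).
\end{equation}
The other two points at infinity, and $k_2$, $k_3$, follow by permutation.

From (\ref{q0}) we also have
\begin{equation}
Q_1^2-Q_2^2=\ell_3(u_1-u_2)(1+u_1+u_2+\eta u_1u_2)=\tfrac14(k_1^2-k_2^2).
\end{equation}
Thus $\tau_*=k_I^2/4-Q_I^2$ is the same for all $I$. Since $(X_{Q_I}^2-Y_{Q_I}^2)^2=Q_I^2(Q_I^2+4H)$, Eq.~(\ref{yI}) shows that
\begin{equation}
(\tau F)^2=-\tau(\tau-4H)(\tau-\tau_*)
\end{equation}
at the three distinct values $\tau=-Q_I^2$. Both sides are cubics with the same leading term, so they agree everywhere. This proves (\ref{curve}) with $\alpha=\tau_*+4H$ and $\beta=4H\tau_*$.

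\subsection{Two consequences}

When $\beta\ne0$, the combination $F^2+\sigma^2=\alpha-\beta/\sigma^2$ varies with $M$ while the ratios of $E$ and the $Z_A$ stay fixed. So (\ref{pyth}) cannot hold for any energy $pW$ that is a homogeneous function of $E$ and the $Z_A$ of degree one. In particular, no frame determined by the ratios of the charges restores the one-term formula (\ref{CV}). This accounts for the difficulty met in~\cite{GPP}.

Next, $F^2\ge0$ in (\ref{curve}) gives $\tau^2-\alpha\tau+\beta\le0$, and hence
\begin{equation}
\label{bound}
S\le\pi(W_L+W_R),
\end{equation}
where $W_{L,R}$ are taken with non-negative real part. For the black holes obeying (\ref{sum}), this reads
\begin{equation}
E\ge p\,\sigma+\sum_A\nu_A\Big(\sqrt{\sigma^2+Z_A^2}-\sigma\Big).
\end{equation}
It strengthens the AdS-Bekenstein bound $E\ge p\sigma$ of~\cite{GPP}, and it is saturated on the whole Hawking-Page surface $F=0$.

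%%=======================section 5==============================
\section{Left and right energies from the conserved charges}

So far $\alpha$ and $\beta$ are given in terms of the parameters of the solutions. For family i), Eq.~(\ref{W}) already expresses $W_L=W_R=W$ through the charges. For $n=4,5,6,7$ introduce
\begin{equation}
{\cal J}(\tau)=\prod_i(\tau+J_i^2),\qquad {\cal Q}(\tau)=\prod_I(\tau+Q_I^2)^{\nu_I},\qquad {\cal R}(\tau)=\tau^2-\alpha\tau+\beta .
\end{equation}
In each case ${\cal Q}$ has degree $N+1$. We show that there are polynomials $f$ and $g$, of degrees $N$ and $N-1$, such that
\begin{equation}
\label{pell}
\prod_A(\tau+Z_A^2)^{\nu_A}=\tau^{\epsilon}f(\tau)^2+\tau^{1-\epsilon}\,{\cal R}(\tau)\,g(\tau)^2 .
\end{equation}
Their leading coefficients are $E$ and $1$ for odd $n$, and $1$ and $E$ for even $n$. We also show that the entropy satisfies
\begin{equation}
\label{mass}
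\frac{{\cal Q}(\sigma^2)}{{\cal C}}+{\cal C}\,{\cal J}(\sigma^2)+2(-1)^{N+\epsilon}\sigma^{\epsilon}f(\sigma^2)=0 .
\end{equation}

By Sec.~IV, the complex horizon curve is the double cover $(\tau F)^2=-\tau{\cal R}$ of the $\tau$-plane for odd $n$, and the double cover $(\sigma F)^2=-{\cal R}$ of the $\sigma$-plane for even $n$. The explicit $\alpha$ and $\beta$ show that $\beta(\alpha^2-4\beta)\neq0$ for generic parameters, so these affine curves are smooth. A bar will denote the exchange of sheets, $F\to-F$.

We found that at finite $\tau$ the zeros of $M$ are simple and lie over $\tau=-J_i^2$, while its poles have order $\nu_I$ and lie over $\tau=-Q_I^2$. Each occurs on one sheet only. Put $\Pi_0=\Pi|_{x=-1}=(-1)^N\Xi$. Then
\begin{equation}
U=\frac{M{\cal Q}}{\Pi_0}
\end{equation}
is regular at finite $\tau$, and $M\bar M$ is a constant multiple of ${\cal J}/{\cal Q}$. It remains to examine $\tau\to\infty$, where $x\to-1$ and $M\to0$.

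i) When $n$ is odd, (\ref{odd}) gives $x=-1-\lambda M/\Pi_0+O(M^2)$, and then ${\cal A}^2=-\Pi_0^2-2E\Pi_0M+O(M^2)$. Hence $\Pi_0/M=\pm i\sigma-E+O(1/\sigma)$ on the two sheets. A regular function has the form $U=-f(\tau)+\tau Fg(\tau)$ with polynomials $f$ and $g$. The expansion shows that $f\simeq E\tau^N$ and $g\simeq\pm\tau^{N-1}$.

ii) When $n$ is even, (\ref{Keven}) gives $r=\pm i+\lambda/2\sigma+O(\sigma^{-2})$. Hence $\Pi_0/M=\sigma\pm iE+O(1/\sigma)$, with $E$ as in (\ref{even}). Under $(r,\sigma)\to(-r,-\sigma)$, $M$ is odd and $F$ is even, so $U=\sigma f(\tau)+\sigma Fg(\tau)$. The expansion shows that $f\simeq\tau^N$ and $g\simeq\pm E\tau^{N-1}$.

In both cases $M\bar M\simeq\Pi_0^2/\tau$, so $U\bar U={\cal J}{\cal Q}$. This is (\ref{pell}), in which the sign of $g$ is immaterial. By (\ref{F}), $U=(-1)^N{\cal Q}/{\cal C}$, and therefore $\bar U=(-1)^N{\cal C}{\cal J}$. Adding the two gives (\ref{mass}). Both equations extend to special parameter values by continuity, since (\ref{mass}) fixes $f$ by interpolation.

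The identity (\ref{pell}) consists of $2N+1$ equations for $2N+1$ unknowns, namely $\alpha$, $\beta$ and the subleading coefficients of $f$ and $g$. Its only input is $E$ and the $Z_A$. For generic parameters our $f$ and $g$ are coprime, because the roots $\tau=-J_i^2$ of the left-hand side are simple and $U\ne0$ at the poles of $M$.

When all $Z_A\neq0$, there are only finitely many coprime solutions. To see this, differentiate (\ref{pell}) along a supposed arc of solutions at fixed $E$ and $Z_A$:
\begin{equation}
2\tau^\epsilon f\dot f+\tau^{1-\epsilon}g\,(2{\cal R}\dot g+g\dot{\cal R})=0 .
\end{equation}
Since $g$ is coprime to $\tau^\epsilon f$ and $\deg\dot f\le\deg g$, we have $\dot f=\mu g$ for a constant $\mu$. Divide the equation by $g$. The value at $\tau=0$ for odd $n$, or the coefficient of $\tau^{N+1}$ for even $n$, gives $\mu=0$. So $f$ and ${\cal R}g^2$ are constant along the arc, and so are the factors ${\cal R}$ and $g$. The solutions are thus isolated, and an algebraic system has finitely many isolated solutions. Therefore $W_L$ and $W_R$ are algebraic functions of $E$ and the $Z_A$ which do not contain $G$. The relevant branch is the one written explicitly in Sec.~IV.

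For $n=4$ the solution is elementary. One has $g=E$ and $f=\tau+\frac12(J^2+Q_1^2+Q_2^2-E^2)$. For non-negative $J$, $Q_1$ and $Q_2$ this gives
\begin{equation}
W_{L,R}^2=\frac{\left[(E\pm J)^2-(Q_1+Q_2)^2\right]\left[(E\mp J)^2-(Q_1-Q_2)^2\right]}{4E^2}.
\end{equation}
We see that $W_R$ vanishes at the BPS bound $E=J+Q_1+Q_2$.

For $n=5$ all five weights equal $1$. The equations for $W_{L,R}$ are therefore symmetric under all permutations of $J_1,J_2,Q_1,Q_2,Q_3$, and (\ref{mass}) is a cubic equation for $S^2$. Two known results serve as checks. First, $f(0)=\pm\prod_AZ_A$, so the product of the three roots does not depend on $E$, in agreement with the area product rule of~\cite{CGP}. Second, for $E=\sum_AZ_A$ the identity (\ref{pell}) is solved by $f={\rm Re}\prod_A(Z_A+i\sigma)$. Then (\ref{mass}) becomes
\begin{equation}
\Big|\prod_I(Q_I+i\sigma)+{\cal C}\prod_i(J_i-i\sigma)\Big|^2=0,
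\end{equation}
which is the equation for the entropy of supersymmetric AdS$_5$ black holes~\cite{BPS}. Away from supersymmetry, mass formulas of this kind were known for Kerr-Newman-AdS and some other special families~\cite{CCK}. To our knowledge (\ref{mass}) is new for the general solutions in five and seven dimensions.

%%==========================section 6=========================
\section{Conclusion and discussion}

We have extended both results of Cai, Cao and Pang. Their first law holds in every dimension and for any matter content, in the frame (\ref{W}) selected by the conserved charges. Their Cardy-Verlinde formula is the case $W_L=W_R$ of the two-term formula (\ref{main}). This formula covers the types of charged black holes examined by Gibbons, Perry and Pope, as well as the later solutions of~\cite{Chow,WuKK,Wu,BDHM}. It needs no choice of frame, and in general it cannot be reduced to one term. It also yields the entropy bound (\ref{bound}), and its proof yields the mass formula (\ref{mass}).

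Our proof of (\ref{main}) uses the explicit solutions, so it says nothing about hairy black holes or higher-derivative corrections. We have also not treated the rotating four-dimensional solution with four independent charges, which was found very recently~\cite{four}. Its static and pairwise-equal limits obey (\ref{curve}), and we conjecture that the full solution does too. It would be interesting to understand from the CFT why the angular momenta and the R-charges enter (\ref{pell}) on the same footing.

\begin{thebibliography}{99}

\bibitem{AdS} J.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 231 (1998) [arXiv:hep-th/9711200]; E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 505 (1998) [arXiv:hep-th/9803131].

\bibitem{Ver} E.~Verlinde, arXiv:hep-th/0008140.

\bibitem{KPS} D.~Klemm, A.~C.~Petkou and G.~Siopsis, Nucl.\ Phys.\ B {\bf 601}, 380 (2001) [arXiv:hep-th/0101076].

\bibitem{CCP} R.~G.~Cai, L.~M.~Cao and D.~W.~Pang, Phys.\ Rev.\ D {\bf 72}, 044009 (2005) [arXiv:hep-th/0505133].

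\bibitem{haw} S.~W.~Hawking, C.~J.~Hunter and M.~M.~Taylor-Robinson, Phys.\ Rev.\ D {\bf 59}, 064005 (1999) [arXiv:hep-th/9811056].

\bibitem{gib} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Class.\ Quant.\ Grav.\ {\bf 22}, 1503 (2005) [arXiv:hep-th/0408217].

\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Phys.\ Rev.\ D {\bf 72}, 084028 (2005) [arXiv:hep-th/0506233].

\bibitem{frames} T.~L.~Campos, M.~C.~Baldiotti and C.~Molina, arXiv:2605.16536; W.~Ballik, arXiv:2606.30507.

\bibitem{Cai} R.~G.~Cai, Phys.\ Rev.\ D {\bf 63}, 124018 (2001) [arXiv:hep-th/0102113].

\bibitem{KPSZ} D.~Klemm, A.~C.~Petkou, G.~Siopsis and D.~Zanon, Nucl.\ Phys.\ B {\bf 620}, 519 (2002) [arXiv:hep-th/0104141].

\bibitem{Jing} J.~Jing, Phys.\ Rev.\ D {\bf 66}, 024002 (2002) [arXiv:hep-th/0201247].

\bibitem{Chow} D.~D.~K.~Chow, Class.\ Quant.\ Grav.\ {\bf 27}, 065004 (2010) [arXiv:0808.2728].

\bibitem{WuKK} S.~Q.~Wu, Phys.\ Rev.\ D {\bf 83}, 121502 (2011) [arXiv:1108.4157].

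\bibitem{Wu} S.~Q.~Wu, Phys.\ Lett.\ B {\bf 707}, 286 (2012) [arXiv:1108.4159], Eqs.~(11), (13) and (19)--(22).

\bibitem{BDHM} N.~Bobev, M.~David, J.~Hong and R.~Mouland, arXiv:2307.06364, Eqs.~(3.2), (4.3), (4.6), (4.7), (4.9), (4.14) and (4.26).

\bibitem{CL} M.~Cveti\v{c} and F.~Larsen, Phys.\ Rev.\ D {\bf 56}, 4994 (1997) [arXiv:hep-th/9705192].

\bibitem{CCLP} Z.~W.~Chong, M.~Cveti\v{c}, H.~L\"u and C.~N.~Pope, Nucl.\ Phys.\ B {\bf 717}, 246 (2005) [arXiv:hep-th/0411045]; M.~Cveti\v{c}, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, arXiv:hep-th/0504080.

\bibitem{static} M.~J.~Duff and J.~T.~Liu, Nucl.\ Phys.\ B {\bf 554}, 237 (1999) [arXiv:hep-th/9901149]; A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, Phys.\ Rev.\ D {\bf 60}, 064018 (1999) [arXiv:hep-th/9902170].

\bibitem{CGP} M.~Cveti\v{c}, G.~W.~Gibbons and C.~N.~Pope, Phys.\ Rev.\ Lett.\ {\bf 106}, 121301 (2011) [arXiv:1011.0008].

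\bibitem{BPS} S.~M.~Hosseini, K.~Hristov and A.~Zaffaroni, JHEP {\bf 07}, 106 (2017) [arXiv:1705.05383]; A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy, arXiv:1810.11442; S.~Choi, J.~Kim, S.~Kim and J.~Nahmgoong, arXiv:1810.12067.

\bibitem{CCK} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, Class.\ Quant.\ Grav.\ {\bf 17}, 399 (2000) [arXiv:hep-th/9908022]; M.~Cveti\v{c}, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, arXiv:1806.11134.

\bibitem{four} L.~Ma and H.~L\"u, arXiv:2611.13074; D.~Wu and S.~Q.~Wu, arXiv:2611.13151.

\end{thebibliography}
\end{document}
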